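\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Global Existence of Weak Solutions for the\\
Shallow Shelf Approximation of Marine Ice Sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence of weak solutions for the time-dependent shallow
shelf approximation in two horizontal dimensions. This model couples a
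nonlinear elliptic stress balance to a transport equation for the ice
thickness. The result covers Glen's law with any exponent $n\ge2$, Coulomb
friction, grounded and floating ice, ice-free regions, and any square
integrable initial thickness. We assume that an arbitrarily small positive
constant is added to the depth-integrated viscosity, as in the Parallel Ice
Sheet Model, and that the accumulation rate vanishes where there is no ice.
The thickness is neither diffused nor truncated. Because the viscosity depends
on the thickness, the defect of viscous dissipation has no sign. We bound it
from below by the local variance of the thickness, using an energy balance on
small discs. This gives compactness, and also a modulus of continuity in $L^1$
that is shared by all weak solutions.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the main result}

The shallow shelf approximation (SSA) of Morland \cite{Mo} and MacAyeal
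\cite{Ma} is the standard depth-integrated model for ice shelves and fast ice
streams. It is widely used to study the motion of grounding lines. Its
mathematical theory has mostly concerned the diagnostic problem, in which the
thickness is given and only the velocity is unknown. Schoof \cite{Sc} solved
that problem by convex minimization. Existence results with unknown thickness
are available for the shallow \emph{ice} approximation \cite{JB,PT}, a
different model that reduces to a scalar degenerate diffusion equation. In the
SSA the thickness is only transported. Bueler and Brown \cite[\S2.6]{BuBr}
point out that well-posedness is unknown once the stress balance is coupled to
the evolution equations. We know of no global existence theorem in two
horizontal dimensions, with or without the regularization used below.

The SSA has the structure of a quasi-stationary compressible Stokes system,
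with the thickness in the role of the density. Global weak solutions of such
systems are known for isotropic viscosities \cite{Li}, for anisotropic ones
\cite{BrBu}, and for a Newtonian stress with a bounded nonlinear correction
\cite{PS}. Power-law stresses are treated in \cite{BBS} and, for steady flows,
in \cite{BS}. In these works the viscosity does not depend on the density. It
does in \cite{CL}, but there the flow is incompressible. The SSA combines
compressibility with a nonlinear viscosity proportional to the density.

Let $\Omega\subset\R^2$ be a bounded Lipschitz domain, $T>0$ and
$Q=(0,T)\times\Omega$. The thickness $h\ge0$ and the velocity $u$ satisfy
\begin{equation}\label{SSA}
\left\{\begin{aligned}
&\partial_th+\dv(hu)=a(t,x,h)-m(t,x)\mathbf 1_{\{h>0\}},\\
&-\dv S+\tau=-\rho gh\nabla s,\\
&u|_{\partial\Omega}=0,\qquad h|_{t=0}=h_0 .
\end{aligned}\right.
\end{equation}
Here $a$ is a thickness-dependent mass balance, $m$ is a melt rate that acts
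until the ice is gone, and $\tau$ is the basal friction. The densities of ice
and sea water are $\rho<\rho_w$. If $b$ is the bed elevation above sea level,
the ice surface is
\[
s=\max\{h+b,\ (1-\rho/\rho_w)h\}.
\]
The first expression applies to grounded ice and the second to floating ice.
Write $Du$ for the symmetric gradient, $\C E=E+(\tr E)\,\mathrm{Id}$ and
$|E|_*^2=\frac12\C E:E$. With Glen's law, the membrane stress is
\begin{equation}\label{glen}
S=2(\varepsilon+h\nu)\,\C Du,\qquad \nu=\tfrac12B(t,x)\,|Du|_*^{\frac1n-1},
\end{equation}
where $B$ is the hardness and, usually, $n=3$. The constant $\varepsilon>0$ is
fixed but arbitrary. Replacing $h\nu$ by $\varepsilon+h\nu$ is the
regularization made in the Parallel Ice Sheet Model \cite{PISM}.

More generally, we consider
\[
S=S(h,Du)=2\varepsilon\,\C Du+hB\,W'(Du),\qquad
\tau\in\partial_uj(t,x,h,u),
\]
under the following hypotheses.
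\begin{itemize}
\item[(H1)] $W$ is convex and $C^1$ on symmetric matrices, $W(0)=0$,
$W'(0)=0$ and $|W'(E)|\le C(1+|E|^{1/2})$. The hardness satisfies
$0\le B\in L^\infty(Q)$.
\item[(H2)] The bed $b$ is Lipschitz on $\overline\Omega$.
\item[(H3)] $j\ge0$ is measurable in $(t,x)$, continuous in $(h,u)$ and convex
in $u$, with $j(t,x,h,0)=0$. Every $\tau\in\partial_uj(t,x,h,u)$ satisfies
$|\tau|\le C(1+h^{3/2}+|u|)$.
\item[(H4)] $a$ is bounded, measurable in $(t,x)$ and $L$-Lipschitz in $h$,
with $a(t,x,0)=0$. The melt rate satisfies $0\le m\in L^\infty(Q)$.
\end{itemize}
Law \eqref{glen} corresponds to $W=\frac{2n}{n+1}|E|_*^{1+1/n}$, which
satisfies (H1) for $n\ge2$.

To give a meaning to the driving stress, introduce the submerged depth $d$, the
effective pressure $N$ and the depth-integrated pressure $P$:
\[
d=\min\Big\{\frac{\rho h}{\rho_w},\max\{-b,0\}\Big\},\qquad
N=g(\rho h-\rho_wd),\qquad P=c_0h^2-\Pi,
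\]
where $c_0=\rho g/2$ and $\Pi(x,h)=g\rho_wd^2/2$. For Lipschitz $h$, a
computation on the grounded and floating parts gives
$\rho gh\nabla s=\nabla P+N\nabla b$. The function $\Pi$ is bounded and
Lipschitz in $(x,h)$, and $0\le N\le\rho gh$. Hypothesis (H3) includes Coulomb
friction $j=\mu N|u|$, the law $j=\mu N|u|^{4/3}$, and the law
$|\tau|=\min\{\mu_1|u|^{1/3},\mu_2N\}$ of \cite{TST}. All three vanish under
floating ice.

A \emph{weak solution} of \eqref{SSA} is a triple
\[
0\le h\in C([0,T];L^2(\Omega))\cap L^4(Q),\qquad
u\in L^2(0,T;H^1_0(\Omega)),\qquad \tau\in L^2(Q),
\]
such that $h(0)=h_0$ and the following hold. First, the mass equation is
satisfied in $\mathcal D'((0,T)\times\R^2)$, all functions being extended by
zero. Second, $\tau\in\partial_uj(t,x,h,u)$ a.e., and for a.e.\ $t$
\begin{equation}\label{mom}
\int_\Omega(S-P\,\mathrm{Id}):\nabla\varphi+(\tau+N\nabla b)\cdot\varphi=0
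\qquad\text{for all }\varphi\in H^1_0(\Omega).
\end{equation}

\begin{theorem}\label{Main}
Assume {\rm(H1)--(H4)}. For every $\varepsilon>0$, every $T>0$ and every
$0\le h_0\in L^2(\Omega)$, system \eqref{SSA} has a weak solution.
\end{theorem}

Since $h(T)\in L^2(\Omega)$, solutions can be continued to $[0,\infty)$ when
the data are given there. No assumption is made on the grounding line or on the
ice margin. Both may move and change topology.

\begin{remark}\label{limits}
The theorem does not cover $\varepsilon=0$, where the velocity loses its
Sobolev bound near $\{h=0\}$. That case remains open. Nor does it cover the
creation of ice where $h=0$: an accumulation rate $a_0(t,x)$ must be replaced,
for example, by $a_0\min\{1,h/h_*\}$ with an arbitrarily small $h_*>0$.
Friction laws that jump at flotation are excluded by {\rm(H3)}. We do not prove
uniqueness.
\end{remark}

The paper is organized as follows.
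\begin{itemize}
\item Section \ref{formal} explains the compactness argument formally.
\item Section \ref{stab} proves the a priori estimates and the stability of
sequences of solutions, Theorem \ref{stability}. This is the main step.
\item Section \ref{constr} constructs approximate solutions and completes the
proof of Theorem \ref{Main}.
\item Section \ref{further} gives a regularity estimate and some variants of
the system. An appendix proves the mollification estimates.
\end{itemize}

\subsection{Formal approach to the oscillations of the thickness in a
simplified case}\label{formal}

This subsection is heuristic and is not used in the proofs. Consider a sequence
of solutions of
\[
\partial_th+\dv(hu)=0,\qquad -\dv S+\nabla h^2=0,\qquad
S=2\varepsilon\,\C Du+hW'(Du).
\]
Denote weak limits of nonlinear quantities by a bar. We want to show that
$V=\overline{h^2}-h^2$ vanishes.

\medskip\noindent\emph{The classical approaches.} The method of Lions \cite{Li}
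rests on the compactness of the effective flux. Here, up to a harmonic
function,
\[
h^2-4\varepsilon\dv u=\Delta^{-1}\dv\dv\big(hW'(Du)\big),
\]
and the right-hand side oscillates as much as $h$ does.

Bresch and Burtea \cite{BrBu} use the local energy balance instead. If the
velocities converge strongly in $L^2(Q)$, it gives
\begin{equation}\label{defect}
\partial_tV+\dv(Vu)+V\dv u=-\big(\overline{S:Du}-\overline S:Du\big).
\end{equation}
When $S$ is monotone and independent of $h$, the bracket is nonnegative. Then
$\sqrt V$ is a subsolution of the continuity equation, and so $V=0$. An
identity of this kind also appears in \cite{ZP}; see \cite{BS} for its history.

For the SSA this argument meets two obstacles. The bracket has no sign, because
thin ice under tension stretches faster than thick ice. Moreover, we have no
estimate on $\partial_tu$, so the limit of the energy flux $Su$ cannot be
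identified.

\medskip\noindent\emph{The approach used here.} We keep the energy balance of
\cite{BrBu}, but apply it at a fixed time, on a disc of radius $\ell$, to the
velocity minus an affine function. We replace $V$ by the variance of $h$ on
that disc. No weak limit is taken, so no time regularity of $u$ is needed. The
outcome is
\[
\partial_tV+u\cdot\nabla V\le C(1+|\nabla u|)V+\text{error}.
\]
The errors are controlled by quantities that are square summable over dyadic
values of $\ell$, so they are small for some $\ell$.

The coefficient $|\nabla u|$ is unbounded, but it is integrable against the ice
mass. We therefore estimate the mass of the region where $V$ is not small, by
means of a logarithm of $V$. Logarithmic functionals of this kind go back to
Crippa and De Lellis \cite{CDL}. The use of weights and of an average over
scales in compressible flow is due to Bresch and Jabin \cite{BrJa}.

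\section{Weak stability of sequences of solutions}\label{stab}

We write $\|\cdot\|_p$ for the $L^p$ norm in space. Functions on $\Omega$ are
extended by zero. Constants $C$ may depend on $\Omega$, $T$, $\varepsilon$, the
physical constants, the bounds in (H1)--(H4), and an upper bound for
$\|h_0\|_2$.

\subsection{Analytical tools}

We use four classical inequalities on $\Omega$. For $v\in H^1_0$, those of Korn
and Hardy give
\[
2\int_\Omega\C Dv:Dv\ge\|\nabla v\|_2^2,\qquad
\|v/\dist(\cdot,\partial\Omega)\|_2\le C\|\nabla v\|_2 .
\]
Those of Ne\v cas and Ladyzhenskaya read
\[
\|f\|_2\le C(\|f\|_1+\|\nabla f\|_{H^{-1}}),\qquad
\|f\|_4^2\le C\|f\|_2\|f\|_{H^1}.
\]
We also need the following form of the DiPerna--Lions theory \cite{DL}.

\begin{proposition}\label{DL}
Let $u\in L^2(0,T;H^1_0)$, $\sigma\in L^\infty(Q)$ and
$h\in L^4(Q)\cap C([0,T];L^1)$, with $h(0)\in L^2$. Suppose that
$\partial_th+\dv(hu)=\sigma$ in $\mathcal D'((0,T)\times\R^2)$. Then
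$h\in C([0,T];L^2)$, and
\[
\partial_t\theta(h)+\dv(\theta(h)u)+\big(h\theta'(h)-\theta(h)\big)\dv u
=\theta'(h)\sigma
\]
for every $\theta\in C^1(\R)$ with $\theta(0)=0$ and
$|\theta'(y)|\le C(1+|y|)$. Moreover, $\sigma=0$ a.e.\ on $\{h=0\}$.
\end{proposition}

Indeed, by the commutator lemma, the spatial mollifications of $h$ solve the
equation up to a remainder that tends to zero in $L^{4/3}$. This remainder can
be multiplied by functions bounded in $L^4$. We obtain the renormalized
equation, and the same computation for the difference of two mollifications
shows that they form a Cauchy family in $C([0,T];L^2)$. For the last assertion,
take $\theta(y)=\lambda\arctan(y/\lambda)$ and let $\lambda\to0$.

Fix an even function $0\le\omega\in C_c^\infty(B_1)$ with integral one, and let
$K_{ij}=\partial_i(z_j\omega)$. Put $\omega_\ell=\ell^{-2}\omega(\cdot/\ell)$
and $K_\ell=\ell^{-2}K(\cdot/\ell)$. For a function $f$ of $y$, which may also
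depend on $x$, set
\[
\av f(x)=\int\omega_\ell(x-y)f\,dy,\qquad
[f](x)=\Big(\ell^{-2}\int_{B_\ell(x)}|f|^2\,dy\Big)^{1/2}.
\]
If $f$ depends only on $y$, then $\|[f]\|_2=\sqrt\pi\,\|f\|_2$. Given
$u\in H^1(\R^2)$, define
\begin{equation}\label{defs}
U=\av u,\qquad A=\nabla U,\qquad w=u(y)-U(x)-A(x)(y-x),\qquad
\beta_\ell=\ell^{-1}[w].
\end{equation}

\begin{lemma}\label{moll}
Let $f\in L^2(\R^2)$ and $R[f]=\dv\av{fu}-\dv(\av fU)$. Then
\begin{gather}
|R[f]|\le|A|\,|K_\ell*f|+C\beta_\ell\,[f],\label{comm}\\
\sum_{\ell\in2^{-\mathbb N}}\|\beta_\ell\|_2^2\le C\|\nabla u\|_2^2,\qquad
\sum_{\ell\in2^{-\mathbb N}}\|K_\ell*f\|_2^2\le C\|f\|_2^2.\label{square}
\end{gather}
\end{lemma}

The proof is given in the appendix.

\subsection{Estimates for weak solutions}

We begin with the stress balance for a given thickness.

\begin{proposition}\label{diag}
\begin{enumerate}
\item[\rm(i)] For $0\le h\in L^4(Q)$ there is a unique
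$u=\mathcal U(h)\in L^2(0,T;H^1_0)$ that satisfies \eqref{mom} with some
$\tau\in\partial_uj(t,x,h,u)$. For a.e.\ $t$,
\begin{equation}\label{work}
c_0\int_\Omega h^2\dv u\ge\frac\varepsilon2\|\nabla u\|_2^2-C(1+\|h\|_2^2).
\end{equation}
In particular, $\|\nabla u\|_2\le C(1+\|h\|_4^2)$.
\item[\rm(ii)] Let $h_k\ge0$ be bounded in $L^4(Q)$, with $h_k\to h$ a.e., and
let $u_k=\mathcal U(h_k)\rightharpoonup u$ in $L^2(0,T;H^1_0)$. If
\begin{equation}\label{limsup}
\limsup_{k\to\infty}\int_Qh_k^2\dv u_k\le\int_Qh^2\dv u,
\end{equation}
then $u_k\to u$ strongly in $L^2(0,T;H^1_0)$ and $u=\mathcal U(h)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (H1), $W'(Dv)\in L^4(Q)$ whenever $v\in L^2(0,T;H^1_0)$. Hence
\[
v\longmapsto\int_Q\varepsilon\,\C Dv:Dv+hBW(Dv)+j(h,v)-P\dv v+N\nabla b\cdot v
\]
is continuous, strictly convex and coercive on $L^2(0,T;H^1_0)$. The
subdifferential of the continuous convex functional $\int_Qj(h,v)$ on $L^2(Q)$
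is computed pointwise. So the unique minimizer is characterized by \eqref{mom}.

Now take $\varphi=u$ in \eqref{mom}. Since $W'(Du):Du\ge0$, $\tau\cdot u\ge0$,
$\Pi$ is bounded and $N\le Ch$, we get
\[
\varepsilon\|\nabla u\|_2^2\le c_0\int_\Omega h^2\dv u
+C(1+\|h\|_2)\|\nabla u\|_2 .
\]
This implies \eqref{work}.

(ii) Test the $k$-th equation with $u_k-u$. Monotonicity of $W'$ and convexity
of $j$ give
\begin{align*}
\varepsilon\int_Q|\nabla(u_k-u)|^2\le{}&
\int_QP_k\dv(u_k-u)-N_k\nabla b\cdot(u_k-u)\\
&-\int_QS(h_k,Du):D(u_k-u)+\int_Qj(h_k,u)-j(h_k,u_k).
\end{align*}
We have $h_k\to h$ in $L^p(Q)$ for $p<4$, and $h_k^2\rightharpoonup h^2$ in
$L^2(Q)$. Thus $\Pi_k$ and $N_k$ converge in $L^2(Q)$, and by \eqref{limsup}
the first integral has nonpositive upper limit.

Since $h_k$ is bounded in $L^4$ and $W'(Du)\in L^4$, the functions
$|S(h_k,Du)|^2$ are equi-integrable. So $S(h_k,Du)\to S(h,Du)$ in $L^2(Q)$, and
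the second integral tends to zero.

By (H3), $j(h_k,u)\to j(h,u)$ in $L^1(Q)$. Finally,
$\liminf\int_Qj(h_k,u_k)\ge\int_Qj(h,u)$. This is the classical lower
semicontinuity of nonnegative Carath\'eodory integrands that are convex in the
weakly converging variable \cite[Theorem 3.23]{Da}. Hence $u_k\to u$ strongly.

Along a subsequence, $S(h_k,Du_k)\to S(h,Du)$ a.e.\ and weakly in $L^2(Q)$, and
$\tau_k\rightharpoonup\tau$ in $L^2(Q)$. So \eqref{mom} holds in the limit. For
$v\in L^2(Q)$ we may also pass to the limit in
\[
\int_Qj(h_k,v)\ge\int_Qj(h_k,u_k)+\tau_k\cdot(v-u_k).
\]
This gives $\tau\in\partial_uj(t,x,h,u)$ a.e.
\end{proof}

To treat exact and approximate solutions together, we introduce a parameter
$\delta\in[0,1]$. Let $\chi_0=\mathbf 1_{(0,\infty)}$, let
$\chi_\delta(h)=\min\{1,h/\delta\}$ for $\delta>0$, and put
\[
\sigma_\delta(t,x,h)=a(t,x,h)-m(t,x)\chi_\delta(h).
\]
For $h\ge0$ we have $|\sigma_\delta|\le C$ and $\sigma_\delta\le Lh$.

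\begin{definition}
A \emph{$\delta$-solution} is a pair $(h,u)$ with
$0\le h\in C([0,T];L^2)\cap L^4(Q)$, $h(0)=h_0$ and $u=\mathcal U(h)$, such
that in $\mathcal D'(0,T)$
\begin{equation}\label{mass}
\frac d{dt}\int_\Omega h\varphi=\int_\Omega(hu-\delta\nabla h)\cdot\nabla\varphi
+\sigma\varphi\qquad\text{for all }\varphi\in C^1(\overline\Omega),
\end{equation}
where $\sigma=\sigma_\delta(t,x,h)$. If $\delta>0$, we also require
$h\in L^\infty(0,T;L^4)\cap L^2(0,T;H^1)$.
\end{definition}

The $0$-solutions are the weak solutions of \eqref{SSA}. Every
$\delta$-solution satisfies
\begin{equation}\label{h2}
\frac d{dt}\int_\Omega h^2\varphi=\int_\Omega(h^2u-\delta\nabla h^2)\cdot
\nabla\varphi+\big(2h\sigma-h^2\dv u-2\delta|\nabla h|^2\big)\varphi .
\end{equation}
For $\delta=0$ this is Proposition \ref{DL}. For $\delta>0$ we have
$hu\in L^2(Q)$, hence $\partial_th\in L^2(0,T;(H^1)^*)$, and we may test the
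equation with $2h\varphi$.

From now on we write $\Sigma=S-P\,\mathrm{Id}$ and $F=\tau+N\nabla b$.

\begin{proposition}\label{apriori}
Every $\delta$-solution satisfies, with $C$ independent of $\delta$,
\[
\sup_{[0,T]}\|h\|_2^2+\int_Qh^4+|\nabla u|^2+\delta|\nabla h|^2+|\Sigma|^2+|F|^2
\le C .
\]
\end{proposition}

\begin{proof}
Combine \eqref{h2} for $\varphi=1$ with \eqref{work}:
\[
c_0\frac d{dt}\|h\|_2^2+2c_0\delta\|\nabla h\|_2^2
+\frac\varepsilon2\|\nabla u\|_2^2\le C(1+\|h\|_2^2).
\]
Gronwall's lemma bounds $\|h\|_2$ and the two gradient terms. Next,
$\nabla P=\dv S-F$, and (H1) and (H3) give
\[
\|S\|_2+\|F\|_2\le C\big(1+\|\nabla u\|_2+\|h\|_4\|\nabla u\|_2^{1/2}
+\|h\|_4^{3/2}\big).
\]
By the inequality of Ne\v cas, $\|h\|_4^2$ is bounded by an expression of the
same form. Young's inequality then yields $\|h\|_4^2\le C(1+\|\nabla u\|_2)$,
and the remaining bounds follow.
\end{proof}

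\subsection{Weak stability of solutions}

\begin{theorem}\label{stability}
Let $(h_k,u_k)$ be $\delta_k$-solutions with initial data $h_{0,k}$, where
$0\le\delta_k\to0$ and $h_{0,k}\to h_0$ in $L^2(\Omega)$. Then, along a
subsequence,
\[
h_k\to h\ \text{ in }C([0,T];L^1(\Omega)),\qquad
u_k\to u\ \text{ in }L^2(0,T;H^1_0(\Omega)),
\]
and $(h,u)$ is a weak solution of \eqref{SSA} with initial datum $h_0$.
\end{theorem}

The proof rests on two lemmas about a single $\delta$-solution $(h,u)$. Fix
$\eta\in(0,\frac12)$, $M\ge1$ and $0<\ell<\eta$, and let
\[
\Omega_\eta=\{x\in\Omega:\dist(x,\partial\Omega)\ge\eta\}.
\]
We use the notation \eqref{defs} at each time, and set
\[
H=\av h,\qquad Z=\av{h^2},\qquad V=Z-H^2=\av{(h-H(x))^2}.
\]
The oscillation of the coefficients is measured by
\[
o_\ell(t,x)=\Big\langle|B-B(t,x)|^2+|m-m(t,x)|^2
+\max_{0\le z\le2M}|a(t,\cdot,z)-a(t,x,z)|^2\Big\rangle .
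\]
This function is bounded and does not depend on the solution. For fixed $M$ it
tends to zero in $L^2(Q)$ as $\ell\to0$, by continuity of translations in the
spaces $L^2((0,T)\times\R^2;X)$ with $X=\R$ and $X=C([0,2M])$.

Take $\varphi=\omega_\ell(x-\cdot)$ in \eqref{mass} and \eqref{h2}. On
$(0,T)\times\Omega_\eta$, the functions $H$ and $Z$ are smooth in $x$ and
absolutely continuous in $t$, and
\begin{align}
\partial_tH+\dv(HU)&=\av\sigma+R_1,&R_1&=\delta\Delta H-R[h],\label{H}\\
\partial_tZ+\dv(ZU)+\av{h^2\dv u}&\le2\av{h\sigma}+R_2,
&R_2&=\delta\Delta Z-R[h^2].\label{Z}
\end{align}

\begin{lemma}\label{variance}
At almost every point of $(0,T)\times\Omega_\eta$ where $H\le2M$,
\begin{equation}\label{V}
\partial_tV+U\cdot\nabla V\le C(1+|A|)V+C\mathcal R,
\end{equation}
where
\[
\mathcal R=M^2(1+|A|)\,o_\ell+\ell^2+\beta_\ell([\Sigma]+[F])+M|R_1|+|R_2| .
\]
The constant $C$ is independent of $\delta$, $\eta$, $M$ and $\ell$.
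\end{lemma}

\begin{proof}
Fix $(t,x)$. Inside averages, $H$ and $E=DU$ are evaluated at $x$. Put
$\xi=Du-E$, so that $\av\xi=0$.

\emph{Step 1: the local energy balance.} The function
$\varphi(y)=\omega_\ell(x-y)w(y)$ belongs to $H^1_0(\Omega)$, and
$\nabla_yw=\nabla u-A$. Insert it in \eqref{mom}. Since $\Sigma$ is symmetric
and $|\nabla\omega_\ell|\le C\ell^{-3}$, we obtain
\begin{equation}\label{local}
|\av{\Sigma:\xi}|\le C\beta_\ell([\Sigma]+[F]).
\end{equation}

\emph{Step 2: the dissipation.} Using $\av\xi=0$, write
\[
\av{S:\xi}=2\varepsilon\av{\C\xi:\xi}+\av{hB(W'(Du)-W'(E)):\xi}
+\av{(hB-HB(t,x))\,W'(E):\xi}.
\]
The first term is at least $2\varepsilon\av{|\xi|^2}$, and the second is
nonnegative. For the third, we have
\[
\av{|hB-HB(t,x)|^2}\le C(V+H^2o_\ell),\qquad |W'(E)|^2\le C(1+|A|).
\]
Similarly, $\av{\Pi\tr\xi}=\av{(\Pi-\Pi(x,H))\tr\xi}$, and
$\av{|\Pi-\Pi(x,H)|^2}\le C(V+\ell^2)$ because $\Pi$ is Lipschitz. By Young's
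inequality,
\[
\av{S:\xi}+\av{\Pi\tr\xi}\ge-C(1+|A|)(V+H^2o_\ell)-C\ell^2 .
\]
Now $c_0\av{h^2\tr\xi}=\av{S:\xi}+\av{\Pi\tr\xi}-\av{\Sigma:\xi}$. Together
with \eqref{local}, this gives
\begin{equation}\label{cov}
\av{h^2\tr\xi}\ge-C(1+|A|)V-C\mathcal R .
\end{equation}

\emph{Step 3: the sources.} Since $\av{h-H}=0$, we may subtract the constant
$\sigma_\delta(t,x,H)$ from $\sigma$ in $\av{(h-H)\sigma}$. As $\chi_\delta$ is
nondecreasing, for $y\in B_\ell(x)$ we have
\[
(h-H)\big(\sigma_\delta(t,y,h)-\sigma_\delta(t,y,H)\big)\le L(h-H)^2 .
\]
Also $\av{|\sigma_\delta(t,\cdot,H)-\sigma_\delta(t,x,H)|^2}\le2o_\ell$,
because $H\le2M$. Hence
\begin{equation}\label{source}
\av{(h-H)\sigma}\le C(V+o_\ell).
\end{equation}

\emph{Step 4: conclusion.} We have $\av{h^2\dv u}=Z\dv U+\av{h^2\tr\xi}$.
Subtracting $2H$ times \eqref{H} from \eqref{Z} gives
\[
\partial_tV+U\cdot\nabla V\le-2V\dv U-\av{h^2\tr\xi}+2\av{(h-H)\sigma}
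+R_2-2HR_1 .
\]
It remains to apply \eqref{cov} and \eqref{source}.
\end{proof}

\begin{lemma}\label{key}
Let $\eta,\kappa\in(0,\frac12)$ and $M\ge1$, and let $J\in\mathbb N$ satisfy
$2^{-J}<\eta$. For every $\delta$-solution there is
$\ell\in\{2^{-J-1},\dots,2^{-2J}\}$ such that
\begin{equation}\label{keyest}
\sup_{[0,T]}\|h-\omega_\ell*\omega_\ell*h\|_1
\le C\Big(\eta^{1/4}+\frac1M+\frac1{|\log\kappa|}\Big)+\frac{CM^3}\kappa\,e,
\end{equation}
where
\[
e=J^{-1/2}+\delta\ell^{-2}+\|o_\ell\|_{L^2(Q)}
+\big(\|h_0\|_2^2-\|\omega_\ell*h_0\|_2^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1: choice of the scale.} Integrate \eqref{square} in time, for $f=h$
and $f=h^2$, and use Proposition \ref{apriori}. One of the $J$ listed values of
$\ell$ satisfies
\[
\int_0^T\|\beta_\ell\|_2^2+\|K_\ell*h\|_2^2+\|K_\ell*h^2\|_2^2\,dt\le\frac CJ .
\]
We fix this value. We also have $\|\Delta H\|_1+\|\Delta Z\|_1\le C\ell^{-2}$
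and $\ell^2\le J^{-1/2}$. By \eqref{comm} and the Cauchy--Schwarz inequality,
\begin{equation}\label{errors}
\int_0^T\!\!\int_{\Omega_\eta}|R_1|+\mathcal R\le CM^2e .
\end{equation}

\emph{Step 2: the functional.} Fix $G_1\in C^1([0,\infty))$ with
$0\le G_1(y)\le y$, $G_1(y)=y$ for $y\le1$, and $G_1(y)=0$ for $y\ge2$. Put
\[
G(H)=MG_1(H/M),\qquad
\Psi(V)=\frac1{|\log\kappa|}\log\frac{\kappa+V}{\kappa(1+V)} .
\]
The function $\Psi$ increases from $0$ to $1$, and
\begin{equation}\label{Psi}
V\Psi'(V)\le\frac1{|\log\kappa|},\qquad \Psi'\le\frac C\kappa,\qquad
\Psi(\sqrt\kappa)=\frac12 .
\end{equation}
Let $\phi=\min\{1,(\eta^{-1}\dist(\cdot,\R^2\setminus\Omega)-1)_+\}$. It is
supported in $\Omega_\eta$ and equals one on $\Omega_{2\eta}$. Define
\[
I(t)=\int\phi\,G(H)\Psi(V)\,dx .
\]
By \eqref{H},
\[
\partial_tG(H)+\dv(G(H)U)=G'(H)(\av\sigma+R_1)+(G(H)-HG'(H))\dv U .
\]
Where $H\le M$, the right-hand side equals $\av\sigma+R_1\le LG(H)+|R_1|$. This
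is where the hypothesis $a(t,x,0)=0$ is essential. Where $H>M$, it is at most
\[
CH(1+|A|)+C|R_1|\le CM^{-1}H^2(1+|A|)+C|R_1| .
\]
Lemma \ref{variance} applies wherever $G(H)\ne0$. With \eqref{Psi} and
$G(H)\le\min\{H,2M\}$, we obtain
\begin{equation}\label{Iprime}
I'\le LI+\int H|U||\nabla\phi|
+C\int\Big(\frac{H^2}M+\frac H{|\log\kappa|}\Big)(1+|A|)
+\frac{CM}\kappa\int_{\Omega_\eta}\big(|R_1|+\mathcal R\big).
\end{equation}

The gradient of $\phi$ is bounded by $1/\eta$ and vanishes outside a strip
$\Gamma$ of area at most $C\eta$. Since $\ell<\eta$, the values of $U$ on
$\Gamma$ involve only values of $u$ within distance $3\eta$ of
$\partial\Omega$. Hardy's inequality therefore gives
$\|U\|_{L^2(\Gamma)}\le C\eta\|\nabla u\|_2$. Also
$\|H\|_{L^2(\Gamma)}\le C\eta^{1/4}\|h\|_4$. Thus
\[
\int_0^T\!\!\int H|U||\nabla\phi|\le C\eta^{1/4}.
\]
By Proposition \ref{apriori}, $\int_0^T\!\int(H^2+H)(1+|A|)\le C$. Finally,
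\[
I(0)\le\frac{CM}\kappa\int_{\R^2}V(0)\,dx
=\frac{CM}\kappa\big(\|h_0\|_2^2-\|\omega_\ell*h_0\|_2^2\big).
\]
Gronwall's lemma, \eqref{Iprime} and \eqref{errors} show that $\sup I$ is
bounded by the right-hand side of \eqref{keyest}.

\emph{Step 3: back to the thickness.} At each time,
\[
\|h-\omega_\ell*H\|_1\le\iint\omega_\ell(x-y)|h(y)-H(x)|\,dy\,dx
\le\int\min\{\sqrt V,2H\}\,dx .
\]
We split the support of $H$ into four parts.
\begin{itemize}
\item The part where $V<\sqrt\kappa$ contributes at most
$C\kappa^{1/4}\le C/|\log\kappa|$.
\item The part where $H>M$ contributes at most $2\|h\|_2^2/M$.
\item The part where $\phi<1$ lies within $2\eta$ of $\partial\Omega$, and
contributes at most $C\eta^{1/2}\|h\|_2$.
\item On the rest, $2H\le4\phi\,G(H)\Psi(V)$ by \eqref{Psi}, so the
contribution is at most $4I$.
\end{itemize}
This proves \eqref{keyest}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stability}]
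\emph{Compactness of the thickness.} Let $\vartheta>0$. Choose $\eta$, $M$ and
$\kappa$ so that the first term on the right of \eqref{keyest} is less than
$\vartheta$. The data $h_{0,k}$ form a relatively compact set in $L^2$, so
$\|h_{0,k}\|_2^2-\|\omega_\ell*h_{0,k}\|_2^2\to0$ as $\ell\to0$, uniformly in
$k$. We may therefore choose $J$ so that the second term, without the
contribution of $\delta_k\ell^{-2}$, is less than $\vartheta$ for all $k$ and
all $\ell<2^{-J}$. That contribution is less than $\vartheta$ for large $k$,
because $\delta_k\ell^{-2}\le2^{4J}\delta_k$.

Hence all but finitely many $h_k$ lie within $3\vartheta$, in
$C([0,T];L^1(\R^2))$, of the set
\[
\{\omega_\ell*\omega_\ell*h_k:\ k\in\mathbb N,\
\ell=2^{-J-1},\dots,2^{-2J}\}.
\]
By \eqref{mass} and Proposition \ref{apriori}, this set is bounded in
$H^1(0,T;C^1(\R^2))$, and its elements have a common compact support. It is
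therefore relatively compact in $C([0,T];L^1)$. Since $\vartheta$ is arbitrary,
so is the sequence $(h_k)$.

\emph{The mass equation.} Extract a subsequence such that $h_k\to h$ in
$C([0,T];L^1)$, in $L^2(Q)$ and a.e. We may also assume that
$u_k\rightharpoonup u$ in $L^2(0,T;H^1_0)$, and that
$\sigma_k=\sigma_{\delta_k}(t,x,h_k)$ converges weakly-$*$ in $L^\infty(Q)$ to
some $\sigma$. Then $h\in L^4(Q)$ and $h(0)=h_0$. Since
$\delta_k\nabla h_k\to0$ in $L^2(Q)$, we get
\[
\partial_th+\dv(hu)=\sigma\quad\text{in }\mathcal D'((0,T)\times\R^2).
\]
On $\{h>0\}$, pointwise convergence gives $\sigma=a(t,x,h)-m$. On $\{h=0\}$,
Proposition \ref{DL} gives $\sigma=0$. Thus $\sigma=\sigma_0(t,x,h)$. The same
proposition gives $h\in C([0,T];L^2)$.

\emph{The stress balance.} Integrate \eqref{h2} with $\varphi=1$:
\[
\int_Qh_k^2\dv u_k\le\|h_{0,k}\|_2^2-\|h_k(T)\|_2^2+2\int_Qh_k\sigma_k .
\]
Since $h_k(T)\to h(T)$ in $L^1$, Fatou's lemma shows that the upper limit of
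the right-hand side is at most
\[
\|h_0\|_2^2-\|h(T)\|_2^2+2\int_Qh\sigma .
\]
By Proposition \ref{DL} with $\theta(y)=y^2$, this equals $\int_Qh^2\dv u$. So
\eqref{limsup} holds. Proposition \ref{diag}(ii) gives $u=\mathcal U(h)$ and
the strong convergence of $u_k$.
\end{proof}

\section{Construction of solutions}\label{constr}

\subsection{The approximate system}

Fix $\delta\in(0,1]$ and $0\le h_0\in L^\infty(\Omega)$. We construct a
$\delta$-solution, that is, a solution of
\begin{equation}\label{approx}
\partial_th+\dv(hv)=\delta\Delta h+\sigma_\delta(t,x,h),\qquad
\partial_nh|_{\partial\Omega}=0,\qquad h(0)=h_0,
\end{equation}
with $v=\mathcal U(h)$. The problem is understood as in \eqref{mass}, and
$\sigma_\delta$ is extended by zero to $h<0$. In this section, constants may
depend on $\delta$ and on $\|h_0\|_\infty$.

\begin{lemma}\label{parab}
For every $v\in L^2(0,T;H^1_0)$, problem \eqref{approx} has a unique solution
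\[
h=\mathcal H(v)\in C([0,T];L^2)\cap L^\infty(0,T;L^4)\cap L^2(0,T;H^1),
\]
and $h\ge0$. The map $\mathcal H:L^2(0,T;H^1_0)\to L^4(Q)$ is continuous, and
it sends bounded sets to relatively compact sets.
\end{lemma}

\begin{proof}
First let $v\in C_c^\infty(Q)$. The source is bounded and Lipschitz in $h$, and
vanishes at $h=0$. Variational parabolic theory and the weak maximum principle
give a bounded nonnegative solution. Test the equation with $h$ and with $h^3$.
For $f=h$ and for $f=h^2$, Ladyzhenskaya's inequality gives
\[
\frac d{dt}\|f\|_2^2+2\delta\|\nabla f\|_2^2
\le C\|\nabla v\|_2\|f\|_2\|f\|_{H^1}+C\|f\|_2^2 .
\]
By the inequalities of Young and Gronwall, $h$ and $h^2$ are bounded in
$L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$ in terms of $\|v\|_{L^2(0,T;H^1)}$ alone.
Hence $h$ is bounded in $L^8(Q)$, $hv$ in $L^2(Q)$, and $\partial_th$ in
$L^2(0,T;(H^1)^*)$. The Aubin--Lions lemma gives compactness in $L^2(Q)$, and
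therefore in $L^4(Q)$.

Approximating $v$ by smooth fields gives existence in general, with the same
bounds. The difference $f$ of two solutions satisfies the displayed inequality
with $f(0)=0$, which proves uniqueness. Continuity follows from compactness and
uniqueness.
\end{proof}

\subsection{Construction of solutions for the regularized system}

For $\lambda\in[0,1]$ and $f\in L^4(Q)$, let
\[
\Phi(\lambda,f)=\mathcal H\big(\lambda\,\mathcal U(f_+)\big).
\]
By Proposition \ref{diag}, $\mathcal U$ is bounded on bounded sets. It is also
continuous, since strong convergence in $L^4(Q)$ implies \eqref{limsup}. So
$\Phi:[0,1]\times L^4(Q)\to L^4(Q)$ is continuous and compact, and
$\Phi(0,\cdot)$ is constant.

Suppose that $h=\Phi(\lambda,h)$. Then $h\ge0$. Put $u=\mathcal U(h)$, test
\eqref{approx} with $h$, and use \eqref{work}:
\[
c_0\frac d{dt}\|h\|_2^2+\frac{\lambda\varepsilon}2\|\nabla u\|_2^2
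\le C(1+\|h\|_2^2).
\]
As $\lambda^2\le\lambda$, this bounds $\lambda u$ in $L^2(0,T;H^1_0)$,
uniformly in $\lambda$. By Lemma \ref{parab}, $h$ is bounded in $L^4(Q)$. The
Leray--Schauder theorem now gives a fixed point of $\Phi(1,\cdot)$, which is a
$\delta$-solution.

\subsection{The limit $\delta\to0$}

Let $0\le h_0\in L^2(\Omega)$. For each $k\ge1$, take a $\delta_k$-solution
with $\delta_k=1/k$ and initial datum $\min\{h_0,k\}$. By Theorem
\ref{stability}, a subsequence converges to a weak solution of \eqref{SSA}.
This proves Theorem \ref{Main}. \qed

\section{Further consequences and related systems}\label{further}

Theorem \ref{stability} applies with $\delta_k=0$. So the set of weak solutions
with data in a compact subset of $L^2(\Omega)$ is itself compact in
$C([0,T];L^1)\times L^2(0,T;H^1_0)$. Lemma \ref{key} makes the spatial
compactness of the thickness quantitative.

\begin{proposition}
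Assume in addition that $B$, $m$ and $a$ are H\"older continuous in $x$,
uniformly in the other variables. Assume also that the extension of $h_0$ by
zero belongs to $H^\alpha(\R^2)$ for some $\alpha>0$. Then every weak solution
satisfies, for small $z\in\R^2$,
\[
\sup_{t\in[0,T]}\|h(t,\cdot+z)-h(t)\|_{L^1(\R^2)}\le\frac C{\log\log(1/|z|)},
\]
where $C$ depends only on the data.
\end{proposition}

\begin{proof}
For large $J$, apply Lemma \ref{key} with $\delta=0$, $\eta=1/J$, $M=J^{1/12}$
and $\kappa=J^{-1/8}$. The last two terms in $e$ are bounded by a positive
power of $\ell\le2^{-J}$, uniformly in $M$. So $e\le CJ^{-1/2}$, while
$M^3/\kappa=J^{3/8}$. The right-hand side of \eqref{keyest} is thus at most
$C/\log J$. Since $\ell\ge2^{-2J}$,
\[
\|h(t,\cdot+z)-h(t)\|_1\le\frac C{\log J}+C\,2^{2J}|z| .
\]
Take $J$ to be the integer part of $\frac13\log_2(1/|z|)$.
\end{proof}

The proofs use little of the particular form of the SSA. They remain valid if
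$\C$ is any constant symmetric positive definite tensor, and $W$ need not be
isotropic, so anisotropic ice is included. The correction $\Pi$ may be any
bounded Lipschitz function of $(x,h)$, so the pressure need not be monotone.
The same theorem therefore applies to planar compressible Stokes systems with
such a pressure and with a density-dependent stress satisfying (H1).

\appendix
\section*{Appendix: mollification and Fourier estimates}

\begin{proof}[Proof of Lemma \ref{moll}]
In
\[
\dv\av{fu}(x)=\int\nabla\omega_\ell(x-y)\cdot u(y)f(y)\,dy,
\]
substitute $u(y)=U(x)+A(x)(y-x)+w$. The first part gives $U\cdot\nabla\av f$.
Since $-z_j\partial_i\omega=\delta_{ij}\omega-K_{ij}$, the second gives
$\av f\dv U-A:K_\ell*f$. The third is at most
\[
C\ell^{-3}\int_{B_\ell(x)}|w||f|\le C\beta_\ell[f].
\]
This proves \eqref{comm}.

The kernel $K$ is smooth, compactly supported and of mean zero, so
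$|\widehat K(\zeta)|\le C\min\{|\zeta|,|\zeta|^{-1}\}$. Hence
$\sum_\ell|\widehat K(\ell\zeta)|^2\le C$, and Plancherel's theorem gives the
second estimate in \eqref{square}. For the first, write
\[
\|\beta_\ell\|_2^2=\ell^{-2}\int_{B_1}\|u(\cdot+\ell z)-U-\ell Az\|_2^2\,dz .
\]
The function inside the norm is obtained from $u$ by the Fourier multiplier
\[
e^{i\ell z\cdot\zeta}-\widehat\omega(\ell\zeta)(1+i\ell z\cdot\zeta).
\]
Because $\omega$ is smooth and even, this multiplier is bounded by
$C\min\{\ell^2|\zeta|^2,1\}$, uniformly in $z\in B_1$. Finally,
\[
\sum_{\ell\in2^{-\mathbb N}}\ell^{-2}\min\{\ell^4|\zeta|^4,1\}\le C|\zeta|^2,
\]
and Plancherel's theorem concludes the proof.
\end{proof}

\end{document}
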